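\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mca}[1]{\mathcal{#1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tNS}{\widetilde{NS}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title[Enriques involutions on Kummer surfaces]{Enriques involutions on Kummer surfaces degenerate exactly along Humbert surfaces of small discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when a fixed-point-free involution of a Kummer surface acquires fixed curves under a specialization of the abelian surface. The criterion covers all such involutions on all Kummer surfaces, in every characteristic other than two. For the general abelian surface of type $(1,d)$, degenerations occur exactly along the Humbert surfaces of discriminant $\Delta<8d$. As a special case, Ohashi's theorem on Hutchinson-Weber involutions is extended to odd characteristic and to products of elliptic curves. We also find all pairs $(d,\Delta)$ for which some involution degenerates at the single discriminant $\Delta$. There are nine, and those with $\Delta$ not a square are $(1,5)$, $(2,8)$, $(2,12)$, $(3,13)$, $(3,21)$ and $(7,37)$.
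\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be an abelian surface and $Km(B)$ its Kummer surface. All ground fields are algebraically closed of characteristic different from $2$. An \emph{Enriques involution} is an involution without fixed points. When $B$ specializes to an abelian surface $A$, written $B\rightsquigarrow A$, an Enriques involution $\sigma$ of $Km(B)$ specializes to an involution $\sigma_0$ of $Km(A)$. We say that $\sigma$ \emph{degenerates} if $\sigma_0$ has a fixed point.

Every complex Kummer surface has an Enriques involution by Keum \cite{keum}; see \cite{SV} for a refinement. For a Picard-general Jacobian, Ohashi \cite{oh09} found $31$ conjugacy classes: switches, Hutchinson-G\"opel involutions and Hutchinson-Weber (HW) involutions. Switches stay free on all Jacobians, and Mukai \cite{mu12} related the degeneration of the second kind to bielliptic curves. The third kind is the subject of the following theorem.

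\begin{thm}(Ohashi \cite[Theorem 4.7]{oh10})
Let $C$ be a complex curve of genus two and $W$ a Weber hexad. The HW involution $\sigma_W$ of $Km(J(C))$ has a fixed point if and only if $J(C)$ has real multiplication by $\Z[(1+\sqrt5)/2]$ and one of the resulting curves of genus two passes through $W$.
\end{thm}

That theorem also gives three equivalent projective conditions, recalled in Theorem \ref{hw}. The case of a product of elliptic curves is posed as a problem in \cite{oh10}. Related results on the Borcherds $\Phi$-function along families of Kummer surfaces are in \cite{KMY1,KMY2}.

In this paper the involution, the polarization and the Picard number are arbitrary, and odd characteristic is allowed. For an ample class $\theta$ and a class $D$ on an abelian surface, put
\[\Delta_\theta(D)=(D,\theta)^2-(\theta^2)(D^2)\ge0 .\]
This is Humbert's invariant. If $(\theta^2)=2d$, it is the discriminant of the symmetric endomorphism $d\phi_\theta^{-1}\phi_D$. Our main theorem is the following.

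\begin{thm}(Theorems \ref{main} and \ref{bound}) Let $B$ be any abelian surface.
\begin{enumerate}
\item To each Enriques involution $\sigma$ of $Km(B)$ one can attach an isotropic vector $f\in NS(B)\oplus E_8(-1)$ and a class $c$ modulo $2$ with the following property. For every $B\rightsquigarrow A$, the fixed locus of $\sigma_0$ is a disjoint union of smooth rational curves, indexed by the pairs $\pm u$ with
\[u\in f^\perp/\Z f,\qquad (u^2)=-4,\qquad u\equiv c \bmod 2,\]
where $f^\perp$ is taken in $NS(A)\oplus E_8(-1)$. The pairs $(f,c)$ which occur are those of Definition \ref{pair}.
\item Suppose that $NS(A)/NS(B)$ is torsion-free, which is automatic if $A$ has characteristic zero. Then some Enriques involution of $Km(B)$ degenerates if and only if
\[\Delta_\theta(D)<4(\theta^2)\]
for some ample $\theta\in NS(B)$ and some $D\in NS(A)-NS(B)$.
\end{enumerate}
\end{thm}

For $NS(B)=\Z\theta$ of type $(1,d)$ the bound reads $\Delta<8d$. The discriminants below $8$ are $1$, $4$ and $5$, which accounts for the role of $\sqrt5$ in Theorem 1.1. For HW involutions the criterion takes the following form, which answers the problem on products.

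\begin{thm}(Theorem \ref{hw})
Let $(A,\theta)$ be any principally polarized abelian surface and $W$ a Weber hexad. The fixed curves of $\sigma_W$ correspond bijectively to the symmetric effective divisors $\Xi$ with $(\Xi^2)=2$ and $(\Xi,\theta)=3$ whose $2$-torsion points of odd multiplicity form $W$. For a Jacobian there is at most one fixed curve, and the five conditions of \cite{oh10} are equivalent. For a product there are two or none, according as two cross-ratios determined by $W$ are equal or not.
\end{thm}

Theorem 1.1 is remarkable in that only one discriminant appears. We determine all degrees and discriminants for which this happens.

\begin{thm}(Theorem \ref{nine})
The Kummer surface of the generic complex abelian surface of type $(1,d)$ has an Enriques involution which degenerates only along the Humbert surface of discriminant $\Delta$ if and only if $(d,\Delta)$ is one of
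\[(1,1),\ (1,4),\ (2,4),\qquad (1,5),\ (2,8),\ (2,12),\ (3,13),\ (3,21),\ (7,37).\]
\end{thm}

In Section \ref{spec} we express fixed curves by roots. Over $\C$ this is familiar from the theory of Enriques periods, and it appears for HW involutions in \cite[Section 6]{oh10}. Section \ref{pairs} proves the main theorem; the rescaling of the period lattice used there is close to that of Allcock \cite{allcock}. Section \ref{HW} treats HW involutions. Section \ref{loci} proves the classification, by following a line through the covering of $E_8\otimes\mathbb{R}$ by unit balls. The last section gives an application to Brauer classes. Characteristic two is not treated.

\section{Kummer surfaces and specialization}\label{spec}

We first fix the notation. Let $R$ be a complete discrete valuation ring with algebraically closed residue field of characteristic $\ne2$. We write $B\rightsquigarrow A$ if $B$ and $A$ are the geometric generic fibre and the special fibre of an abelian scheme over such a ring. We freely enlarge ground fields and replace $R$ by finite extensions. Then $Y=Km(B)$ and $X=Km(A)$ are the fibres of a smooth projective family $\mca X$. As $X$ is not ruled, an automorphism $\sigma$ of $Y$ extends to a birational map of $\mca X$ which is an isomorphism in codimension one \cite{MM}. Its restriction to the minimal surface $X$ is the automorphism $\sigma_0$.

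\head{Lattices.}
The lattice $E_8$ is positive definite, with product $\br{\ ,\ }$, and $U$ is the hyperbolic plane. For an abelian or $K3$ surface $S$ we put $H^2(S)=H^2(S,\Z_2(1))$, which is isometric over $\Z_2$ to $U^3$ or $U^{11}$. It contains $NS(S)\otimes\Z_2$ primitively, and $T(S)$ denotes the orthogonal complement. Specialization identifies the groups $H^2$ and is injective on $NS$. If $N_\alpha$ ($\alpha\in A[2]$) are the exceptional curves of $X$, then compatibly with specialization
\begin{equation}\label{km}
T(X)=T(A)(2),\qquad NS(X)[\tfrac12]=NS(A)(2)[\tfrac12]\oplus\bigoplus_\alpha\Z[\tfrac12]N_\alpha .
\end{equation}
The first equality holds because $H^2(A)(2)$ is the orthogonal complement of the $N_\alpha$. This is \cite[VIII.5]{BHPV} over $\C$, and follows in odd characteristic by lifting $A$.

We use the following result of Nikulin \cite[Corollary 1.9.4, Theorem 1.14.2]{nik}.
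\begin{itemize}
\item[(N)] Let $S,S'$ be even indefinite lattices of the same signature, and let $S^*/S$ be generated by at most $\operatorname{rank}S-2$ elements. Then every isometry between their discriminant forms is induced by an isometry $S\to S'$.
\end{itemize}

An Enriques involution $\sigma$ of a $K3$ surface $Y$ acts by $-1$ on $2$-forms. Its invariant lattice $M\subset NS(Y)$ is isometric to $U(2)\oplus E_8(-2)$, and $\sigma^*=-1$ on the orthogonal complement of $M$ in $H^2(Y)$.

\begin{lem}\label{two}
Let $M\simeq U(2)\oplus E_8(-2)$ be primitive in $NS(Y)$, and let $Q$ be its orthogonal complement in $H^2(Y)$.
\begin{enumerate}
\item $Q\simeq U\oplus U(2)^5$, and any two vectors of square $-2$ in $Q$ have even product.
\item Every even submodule of $Q(1/2)$ lies in a sublattice $\Lambda\simeq U^6$ such that $Q(1/2)=\Lambda+\Z_2\frac c2$ with $c\in\Lambda-2\Lambda$ and $(c^2)=0$. The vectors of square $-2$ in $Q$ are the $u/2$, where $u\in c+2\Lambda$ has square $-4$ in $\Lambda$.
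\item Conversely, if $\Lambda\simeq U^6$ over $\Z_2$ and $c\in\Lambda-2\Lambda$ has $(c^2)\equiv0 \bmod 4$, then $(\Lambda+\Z_2\frac c2)(2)\simeq U\oplus U(2)^5$.
\end{enumerate}
\end{lem}
\begin{proof}
Even unimodular $\Z_2$-lattices are classified by rank and determinant. Since $Q$ has rank $12$ and the discriminant form of $U(2)^5$, it is the sum of $U(2)^5$ and an even unimodular plane. Comparison of determinants shows that this plane is $U$. Let $e,e'$ be its standard basis.

In $Q(1/2)$ the vector $ae+a'e'+z$, with $z\in U^5$, has square $aa'+(z^2)$. This is odd exactly when $a$ and $a'$ are both odd, which gives (1). The vectors of even square form the union of the two sublattices $\{2\mid a\}$ and $\{2\mid a'\}$. A subgroup of this union lies in one of them, say the first, and (2) holds with $c=2e$. In (3), Hensel's lemma gives an isotropic vector in $c+2\Lambda$, and we split off a hyperbolic plane containing it.
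\end{proof}

\head{Fixed curves.}
For the rest of this section, $\mca X$ is any smooth projective family of $K3$ surfaces over $R$, with fibres $Y$ and $X$. Let $\sigma$ be an Enriques involution of $Y$ with invariant lattice $M$. A \emph{root} of $NS(X)$ is a vector of square $-2$, and $\mca W(X)$ is the group generated by the reflections in the roots.

The roots orthogonal to $M$ lie in a negative definite lattice. By Lemma \ref{two} they form mutually orthogonal pairs $\pm e_1,\dots,\pm e_n$. We call $h\in M$ \emph{general} if it is ample on $Y$ and orthogonal to no other root of $NS(X)$. Such classes exist, because the root hyperplanes are locally finite in the positive cone.

\begin{prop}\label{fix}
Let $h$ be general and let $g\in\mca W(X)$ make $g(h)$ nef. Then the $g(e_i)$ are, up to sign, the classes of disjoint smooth rational curves $E_i$, and the fixed locus of $\sigma_0$ is $E_1\cup\dots\cup E_n$. Moreover $\sigma_0^*$ is $1$ on $g(M)$ and on the $E_i$, and $-1$ on their orthogonal complement.
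\end{prop}
\begin{proof}
The roots orthogonal to a nef and big class are generated by the $(-2)$-curves orthogonal to it. This gives the curves $E_i$. The element $g$ is unique up to reflections in them, so the statement does not depend on its choice.

We first reduce to $g=1$. Suppose $(h,E)<0$ for a $(-2)$-curve $E\subset X$. By \cite[Proposition 4.2]{LM} there is a flop. This is a smooth proper algebraic space over $R$, isomorphic to $\mca X$ away from $E$, in which $h$ is positive on the curve replacing $E$.

The standing assumption of \cite{LM} is that $R$ has characteristic zero, so we recall the construction, which does not need it. The contraction of $E$ has $R^1\mca O=0$, hence extends to the formal completion of $\mca X$. It contracts nothing in the generic fibre, where $h$ is ample, and it is algebraic by \cite[Theorem 3.1]{artin}, which holds over any excellent Dedekind domain. The resulting singularity is formally $z^2=xy+t$ with $t\in R$, and $z\mapsto-z$ acts by $-1$ on its class group. Twisting the small resolution by this involution and applying \cite[Theorem 3.2]{artin} gives the flop.

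The new special fibre is again $X$, and the graph of the flop specializes to the diagonal plus $a\,E\times E$ for some $a$. So the specialization map on cohomology changes by $x\mapsto x+a(x,E)E$. This is a nontrivial isometry, hence the reflection in $E$. Each flop lowers the positive degree of $h$ with respect to a fixed ample class of $X$. After finitely many flops $h$ is therefore nef on $X$.

Now the positive multiples of $h$ have no higher cohomology on either fibre. Hence $\mca P=\operatorname{Proj}\bigoplus_m H^0(\mca X,mh)$ is flat over $R$, and $\mca X\to\mca P$ contracts the $E_i$ to nodes of the special fibre and is an isomorphism elsewhere. As $\sigma$ preserves $h$ and is an isomorphism in codimension one, it acts on $\mca P$. So it acts on the smooth locus $\mca X-\bigcup E_i$ of $\mca P$ over $R$. The fixed scheme there is smooth over $R$, since $2$ is invertible, and its generic fibre is empty. Thus $\sigma_0$ has no fixed point outside $\bigcup E_i$.

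The graph of $\sigma$ specializes to that of $\sigma_0$ plus a combination of the $E_i\times E_j$. Hence $\sigma_0^*=\sigma^*$ on the orthogonal complement of the $E_i$. Also $\sigma_0$ permutes the $E_i$; let $m$ of them be preserved. Since $\sigma_0$ acts by $-1$ on $2$-forms, it has no isolated fixed point. Each preserved $E_i$ contains a fixed point, so it is fixed pointwise. The Lefschetz formula now reads
\[2m=2+10-(12-n)+m,\]
and $m=n$.
\end{proof}

We also need the following known existence statement; for odd characteristic compare Jang \cite{jang}.

\begin{lem}\label{exist}
A primitive sublattice $M\simeq U(2)\oplus E_8(-2)$ of $NS(Y)$ which contains an ample class is the invariant lattice of an Enriques involution.
\end{lem}
\begin{proof}
In characteristic zero this is the usual consequence of the Torelli theorem \cite{keum,oh07}. In odd characteristic a basis of $M$ stays independent in $H^1(Y,\Omega^1)$, because its Gram determinant is $-2^{10}$. So the ten equations it imposes on the universal deformation \cite{deligne} have independent linear parts, and $(Y,M)$ lifts projectively to the Witt ring. Apply Proposition \ref{fix} to this lift, with $n=0$ and $g=1$.
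\end{proof}

\section{Enriques pairs}\label{pairs}

Let $B$ be an abelian surface and $B\rightsquigarrow A$ any specialization. Put
\[\tNS(B)=NS(B)\oplus E_8(-1),\qquad \widetilde H=H^2(B)\oplus (E_8(-1)\otimes\Z_2),\]
and define $\tNS(A)$ similarly. Let $f\in\tNS(B)$ satisfy $(f^2)=0$ and $(f,\tNS(B))=\Z$. We denote by
\[K_B\subset K_A\subset\Lambda\]
the quotients $f^\perp/f$ formed in $\tNS(B)$, $\tNS(A)$ and $\widetilde H$. They can also be seen as the orthogonal complements of a hyperbolic plane containing $f$. The first two are negative definite, and $\Lambda\simeq U^6$. For $c\in\Lambda/2\Lambda$ we put
\[\mca R_A=\{u\in K_A\mid (u^2)=-4,\ u\equiv c \bmod 2\Lambda\},\]
and define $\mca R_B$ in the same way.

\begin{dfn}\label{pair}
Such an $(f,c)$ is an \emph{Enriques pair} on $B$ if $(c^2)\equiv0\bmod4$, if $c$ has odd product with some element of $K_B$, and if $\mca R_B=\emptyset$. It \emph{matches} an Enriques involution $\sigma$ of $Km(B)$ if, for every $B\rightsquigarrow A$, the fixed locus of $\sigma_0$ is a disjoint union of smooth rational curves indexed by $\mca R_A/\pm1$.
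\end{dfn}

\begin{thm}\label{main}
Every Enriques involution of $Km(B)$ is matched by an Enriques pair, and every Enriques pair matches an Enriques involution.
\end{thm}
\begin{proof}
Put $T=T(B)$ and let $\rho$ be the Picard number of $B$. In Steps 1 and 2 we halve the intersection forms of $Y$ and $X$. By (\ref{km}) we then have $T(Y)=T$. After inverting $2$, the lattices $NS(B)$ and $NS(A)$ become orthogonal summands of $NS(Y)$ and $NS(X)$, with the same unimodular complement.

\emph{Step 1: the pair of an involution.} Let $\sigma$ have invariant lattice $M$. Apply Lemma \ref{two}(2) to the even submodule $T\subset Q(1/2)$ to obtain $\Lambda$ and $c$. Put $K=NS(Y)\cap\Lambda$. This lattice is even and negative definite of rank $\rho+6$. We define an isometry of discriminant forms
\[\gamma\colon K^*/K\longrightarrow NS(B)^*/NS(B).\]
At $2$, both lattices are orthogonal complements of $T$ in even unimodular lattices, namely $\Lambda$ and $H^2(B)$. So both $2$-parts are identified with $T^*/T$, with the opposite form. Away from $2$, both lattices have a unimodular orthogonal complement in $NS(Y)[\frac12]$. So both odd parts are identified with the discriminant group of $NS(Y)[\frac12]$.

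By (N), $\gamma$ is induced by an isometry $U\oplus K\simeq\tNS(B)$. By the definition of $\gamma$ at $2$, this extends to an isometry $U\oplus\Lambda\simeq\widetilde H$ which is the identity on $T$. Let $f$ be a primitive isotropic vector of $U$, so that $K=K_B$. As $T$ is primitive in $Q(1/2)$, we have $c\notin T+2\Lambda$. Since $T/2T$ is the annihilator of $K/2K$ in $\Lambda/2\Lambda$, this says that $c$ has odd product with an element of $K$.

\emph{Step 2: specialization.} Let $V$ be the orthogonal complement of $NS(B)$ in $NS(A)_\Q$. Both $K_A$ and $K'=NS(X)\cap\Lambda$ are lattices in $K_\Q\oplus V$, and we claim that they are equal. They agree at $2$, since both are primitive in $\Lambda$ after tensoring with $\Z_2$.

Let $x\in K_\Q$ and $y\in V$. If $x+y$ belongs to $K'[\frac12]$ or to $K_A[\frac12]$, then $x\in K^*[\frac12]$. For such an $x$, choose $x'\in NS(B)^*[\frac12]$ representing $\gamma(x)$. Formed in $NS(Y)_\Q$, the difference $x-x'$ lies in $NS(Y)[\frac12]$, by the definition of $\gamma$. Formed in $\tNS(B)_\Q$, it lies in $\tNS(B)[\frac12]$, by the choice of the isometry. Hence
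\[x+y\in K'[\tfrac12]\iff x'+y\in NS(A)[\tfrac12]\iff x+y\in K_A[\tfrac12],\]
which proves the claim.

By Lemma \ref{two}(2) and the primitivity of $NS(X)\otimes\Z_2$, the map $u\mapsto u/2$ is now a bijection from $\mca R_A$ to the set of roots of $NS(X)$ orthogonal to $M$. The same holds for $B$ and $Y$, and there the set is empty because $M$ contains an ample class. So $(f,c)$ is an Enriques pair, and it matches $\sigma$ by Proposition \ref{fix}.

\emph{Step 3: the involution of a pair.} Given $(f,c)$, put $Q=(\Lambda+\Z_2\frac c2)(2)$ and $M=U(2)\oplus E_8(-2)$. By Lemma \ref{two}(3), we can glue $M\otimes\Z_2$ and $Q$ to an even unimodular $\Z_2$-lattice $H'$. It contains $T(2)$ primitively, because $c\notin T+2\Lambda$.

Let $P\subset(M\oplus K_B(2))_\Q$ be the lattice which equals $M\oplus K_B(2)$ away from $2$ and equals $T(2)^\perp\subset H'$ at $2$. It is even of signature $(1,\rho+15)$. Its discriminant form is identified with that of $NS(Y)$, through $T(2)$ at $2$ and through $NS(B)(2)$ away from $2$. This group needs at most six generators. By (N) the identification comes from an isometry $P\simeq NS(Y)$, which extends by the identity of $T(2)$ to $H'\simeq H^2(Y)$.

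Now $M$ is primitive in $NS(Y)$, and no root is orthogonal to it since $\mca R_B=\emptyset$. The group $\mca W(Y)$ acts trivially on $T(Y)$ and on the discriminant group, so we may use it to arrange that $M$ contains an ample class. Lemma \ref{exist} gives an Enriques involution. Step 1 for this involution can be carried out with the given $\Lambda$, $c$ and $K_B$. Then $\gamma$ is the identification coming from $\tNS(B)=U\oplus K_B$, so Step 2 applies to the given pair.
\end{proof}

\begin{thm}\label{bound}
Let $B\rightsquigarrow A$ with $NS(A)/NS(B)$ torsion-free. The following conditions are equivalent.
\begin{enumerate}
\item Some Enriques involution of $Km(B)$ degenerates.
\item $\Delta_\theta(D)<4(\theta^2)$ for some ample $\theta\in NS(B)$ and some $D\in NS(A)-NS(B)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $D_V$ be the component of $D$ orthogonal to $NS(B)$. By the Hodge index theorem,
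\[\Delta_\theta(D)\ge-(\theta^2)(D_V^2),\]
with equality if $D-D_V$ is proportional to $\theta$. After adding to $D$ a large multiple of an ample class of $B$, the class $D-D_V$ is ample, so equality is attained for some $\theta$. Thus (2) says that $(D_V^2)>-4$ for some $D\notin NS(B)$.

(1)$\Rightarrow$(2): Take a matching pair, and let $u\in\mca R_A$ be represented by $(D,w)$. Then $D\notin NS(B)$, since $\mca R_B=\emptyset$. Write $u=x+D_V$ with $x\in K_B\otimes\Q$. As $u$ has odd product with an element of $K_B$, we have $x\ne0$. Hence $(D_V^2)=-4-(x^2)>-4$.

(2)$\Rightarrow$(1): We may take $D$ primitive modulo $NS(B)$, and then choose $D$ and $\theta$ as in the first paragraph. The matrix
\[\begin{pmatrix}(\theta^2)&(D,\theta)\\(D,\theta)&(D^2)+4\end{pmatrix}\]
is even and positive definite. Every even positive definite lattice of rank at most $4$ embeds primitively in $E_8$ \cite[Theorem 1.12.4]{nik}. So this is the Gram matrix of a basis $v,w$ of a primitive sublattice of $E_8$.

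Put $f=(\theta,v)$ and $u=(D,w)$, and let $c$ be the class of $u$. Then $(f^2)=(f,u)=0$ and $(u^2)=-4$. We have $(f,\tNS(B))=\Z$ since $v$ is primitive. As $w\not\equiv0,v\bmod 2$, the class $c$ has odd product with a vector of $v^\perp\subset K_B$. Finally $\mca R_B=\emptyset$, because $D\notin NS(B)+2H^2(B)$. So $(f,c)$ is an Enriques pair with $u\in\mca R_A$.
\end{proof}

\head{Picard number one.}
Suppose that $NS(B)=\Z\theta$, with $\theta$ ample and $(\theta^2)=2d$. We can then always take
\[f=(\theta,v),\qquad v\in E_8\text{ primitive},\qquad |v|^2=2d.\]
Indeed, glue the lattice $K(-1)$ of Step 1 to $\Z v$ by adjoining the vectors $x+\frac b{2d}v$ with $\gamma(x)=\frac b{2d}\theta$. The result is even, unimodular and definite of rank $8$, hence $E_8$. For $f=(\theta,v)$ we get $f^\perp/f=K$, and the induced map of discriminant groups is $\gamma$.

The class $c$ is represented by a pair $(\delta,\omega)\in H^2(B)/2\oplus E_8/2$, unique up to adding $(\theta,v)$. Apart from $\mca R_B=\emptyset$, the conditions on it are
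\begin{equation}\label{cond}
(\delta,\theta)\equiv\br{\omega,v}\bmod2,\qquad(\delta^2)\equiv|\omega|^2\bmod 4,\qquad\omega\ne0,v .
\end{equation}
The condition $\mca R_B=\emptyset$ is automatic if $\delta\neq0,\theta$. The elements of $\mca R_A$ are the pairs $(D,w)\in\tNS(A)$, taken modulo $2f$, such that
\begin{equation}\label{sol}
(D,w)\equiv(\delta,\omega)\bmod2,\qquad(D,\theta)=\br{w,v},\qquad(D^2)=|w|^2-4 .
\end{equation}
Let a bar denote the projection orthogonal to $v$. It identifies $E_8/\Z v$ with the dual lattice of $v^\perp$. Writing $\Delta=\Delta_\theta$, we obtain from (\ref{sol})
\begin{equation}\label{disc}
\Delta(D)=2d\,(4-|\bar w|^2).
\end{equation}
So the discriminants at which $\sigma$ degenerates are read off from the short vectors in the nonzero class $\bar\omega\in(v^\perp)^*/2$. To find them we use the following identity. If $x'\ne\pm x$ are vectors of a lattice which are congruent modulo $2$, then
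\begin{equation}\label{par}
|x|^2+|x'|^2=2|a|^2+2|b|^2,
\end{equation}
where $a,b=(x\pm x')/2$ are nonzero lattice vectors with sum $x$.

\section{Hutchinson-Weber involutions}\label{HW}

Let $(A,\theta)$ be a principally polarized abelian surface. An affine plane in $A[2]$ is a G\"opel tetrad if its direction is isotropic for the Weil pairing, and a Rosenhain tetrad otherwise. A \emph{Weber hexad} $W$ is the symmetric difference of two tetrads, one of each kind, which have one point in common. There are $192$, and the affine symplectic group permutes them transitively \cite[Lemma 3.1]{oh10}. Let $H$ be the class on $X=Km(A)$ induced by $2\theta$, and put $L=2H-\sum_{\alpha\in W}N_\alpha$.

The moduli scheme with level $4$ structure is smooth over $\Z[\frac12]$. Hence $(A,\theta,W)$ is a specialization of the generic Jacobian $B$ of characteristic zero with a Weber hexad. We recall the situation on $Y=Km(B)$ from \cite[Proposition 3.2 and Section 4]{oh10}. The system $|L|$ maps $Y$ onto a quartic
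\[\textstyle\sum_{i=1}^5s_i=\sum_{i=1}^5\lambda_i/s_i=0,\]
and the HW involution is $(s_i)\mapsto(\lambda_i/s_i)$. The ten curves $N_\alpha$ with $\alpha\notin W$ go to the nodes $s_k=s_l=s_m=0$. The ten tropes $T_\beta$ through three points of $W$ go to the lines $s_i=s_j=0$. Adding the five coordinate hyperplane sections gives
\begin{equation}\label{5L}
\textstyle 5L=2\sum T_\beta+3\sum N_\alpha,
\end{equation}
where the sums run over these twenty curves.

The involution exchanges the line and the node with complementary indices, which are at distance five in the incidence graph. The ten resulting sums $T_\beta+N_\alpha$ span $M_\Q$. Indeed their Gram matrix is $2(P-2)$, where $P$ is the adjacency matrix of the Petersen graph, with eigenvalues $3,1,-2$. The sum $h_0$ of the twenty curves has degree $1$ on each of them. A curve orthogonal to $h_0$ would be disjoint from them, hence orthogonal to $M$. So $h_0$ is ample on $Y$.

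We define $\sigma_W$ on $X$ to be the specialization of this involution. By Proposition \ref{fix} its action on cohomology depends only on $(A,\theta,W)$. This action determines it \cite[Chapter 15, Section 2]{huy}. If $A$ is a Jacobian, the twenty curves and the five hyperplane sections specialize to the same configuration on $X$, so $\sigma_W$ is still given by the Cremona formula. In that case $L$ is nef by (\ref{5L}), and the \emph{Hessian model} $X_W$ is the contraction of the curves orthogonal to $L$.

\begin{thm}\label{hw}
The fixed locus of $\sigma_W$ is a disjoint union of smooth rational curves. They correspond bijectively to the symmetric effective divisors $\Xi\subset A$ with $(\Xi^2)=2$ and $(\Xi,\theta)=3$ whose $2$-torsion points of odd multiplicity form $W$.

(a) If $A$ is a Jacobian, there is at most one fixed curve, and the following conditions are equivalent.
\begin{enumerate}
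\item $X_W$ has an eleventh node.
\item $\sigma_W$ has a fixed point.
\item The Kummer quartic contains a twisted cubic through the six nodes of $W$.
\item There are a Rosati-symmetric $\varepsilon\in\operatorname{End}(A)$ with $\varepsilon^2=\varepsilon+1$ and a symmetric theta divisor $\Theta$ such that $\varepsilon^*\Theta$ passes through $W$.
\item In the double plane obtained by projecting from a given node of $W$, some smooth conic passes through the images of the other five, which are the vertices of a pentagon of branch lines, and touches the sixth branch line.
\end{enumerate}

(b) Let $(A,\theta)$ be a product $F_1\times F_2$ of elliptic curves. After exchanging the factors if necessary, we can write $F_1[2]=\{a_0,\dots,a_3\}$ and $F_2[2]=\{b_0,\dots,b_3\}$ so that
\[W=\{(a_0,b_j),\ (a_j,b_j)\mid j=1,2,3\}.\]
Then $\sigma_W$ has exactly two fixed curves if the ordered quadruples $(a_i)$ in $F_1/\pm1$ and $(b_i)$ in $F_2/\pm1$ have the same cross-ratio, and is free otherwise. Let $C_i$, $C_j'$ and $N_{ij}$ be the curves on $X$ given by $\{a_i\}\times F_2$, $F_1\times\{b_j\}$ and $(a_i,b_j)$. In both cases $\sigma_W$ exchanges $C_i$ with $C_i'$, and $N_{ij}$ with $N_{ji}$ for $i\ne j$.
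\end{thm}
\begin{proof}
We first find a matching pair $((\theta,v),c)$ on $B$, by testing it on one surface. Take a complex Jacobian $A_1$ with $NS(A_1)=\Z\theta\oplus\Z\Xi_1$, where $\Xi_1=\varepsilon^*\Theta$ is as in (4). By \cite[Proposition 4.4]{oh10} and the transitivity on hexads, we can choose $\Theta$ and $B\rightsquigarrow A_1$ so that $\Xi_1$ passes through $W$. The involution degenerates there by \cite[Theorem 4.7]{oh10}.

So there is a solution $(D,w_1)$ of (\ref{sol}) on $A_1$, and $0<\Delta(D)<8$. Since $\Delta(a\theta+b\Xi_1)=5b^2$, we may assume $D=\Xi_1$ after changing the sign and the representative of $c$. Then $\delta\equiv\Xi_1$, $\br{w_1,v}=3$ and $|\bar w_1|^2=3/2$. Here $(v^\perp)^*=E_7^*$ has minimum $3/2$. By (\ref{par}), the only vectors of norm at most $4$ in the class of $\bar w_1$ are $\pm\bar w_1$. Hence for every $B\rightsquigarrow A$,
\begin{equation}\label{five}
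\mca R_A/\pm1=\{D\in NS(A)\mid D\equiv\delta \bmod 2,\ (D,\theta)=3,\ (D^2)=2\}.
\end{equation}

The multiplicity modulo $2$ of a symmetric divisor is a function of degree at most two on $A[2]$. Its polar form is the class of the divisor modulo $2$ \cite[Section 2]{mum}. Applied to $\Xi_1$, this shows that $\delta$ is the polar form of the characteristic function of $W$. A class $D$ with $(D^2)=2$ and $(D,\theta)=3$ is a principal polarization. It contains sixteen symmetric divisors, which are translates of each other and have six odd points each. Their functions are distinct, since the polar form is nondegenerate. Together with their complements they exhaust the $32$ functions with this polar form. So $D\equiv\delta$ if and only if one of the sixteen, necessarily unique, has odd set $W$. This proves the first assertion.

(a) A Jacobian contains no elliptic curve of degree $1$, so any such $\Xi$ is a smooth curve of genus two. Suppose that $D\neq D'$ both lie in (\ref{five}). The invariants $\Delta$ of $(D-D')/2$ and $(D+D')/2$ have sum $5$, and the first is a positive multiple of $4$. So the second is $1$. Then $(D+D')/2-\theta$ has square $0$ and degree $1$, which is impossible.

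(2)$\Leftrightarrow$(4): Classes with $(D^2)=2$ and $(D,\theta)=3$ correspond to symmetric endomorphisms $\varphi$ with $\varphi^2-3\varphi+1=0$. Putting $\varepsilon=\varphi-1$, this means $\varepsilon^2=\varepsilon+1=\varphi$, and then $D=\varepsilon^*\theta$.

(1)$\Leftrightarrow$(2): The class $h_0$ is nef on $X$, and the curves orthogonal to it are those disjoint from the twenty. So $h_0$ is general, and by Proposition \ref{fix} these are the fixed curves. By (\ref{5L}) they are also the curves orthogonal to $L$, other than the ten $N_\alpha$.

For the remaining implications we translate the given node to $0$, and label the branch lines $l_1,\dots,l_6$ so that $W=\{0,12,23,34,45,51\}$.

(4)$\Rightarrow$(3), (5): The curve $\Xi/\pm1$ is a smooth rational curve of degree $3$ on the quartic, and the nodes on it are those of $W$. Its projection from the node $0$ is a smooth conic through the five vertices. The line $l_6$ pulls back to $2T_6+\sum_jN_{j6}$, and our curve misses the $N_{j6}$. So the conic touches $l_6$.

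(3)$\Rightarrow$(1): The strict transform $E$ of the cubic has $(E,L)=6-6=0$.

(5)$\Rightarrow$(1): The conic meets $l_1,\dots,l_5$ only at the five vertices. The branch sextic cuts an even divisor on it, so its strict transform on $X$ splits as $E+E'$. Each component has degree $2$ for $H-N_0$. It meets $N_{12},\dots,N_{51}$ once each and misses the other $N_{ij}$. Since the sum of all sixteen $N_\alpha$ is divisible by $2$, both $(E,N_0)$ and $(E',N_0)$ are odd. Their sum is $4$, so we may assume $(E,N_0)=1$. Then $(E,H)=3$ and $(E,L)=0$.

(b) The eight rows and columns of $F_1[2]\times F_2[2]$ are Rosenhain tetrads, and the graphs of the $24$ bijections are G\"opel tetrads. Their symmetric differences are distinct, so they are all $192$ hexads. This gives the form of $W$.

A divisor $\Xi$ as in the theorem has degree $1$ on one of the two fibre classes, say $F$, and degree $2$ on the other. So $\Xi-F$ has square $0$ and degree $1$ on both fibres. Thus $\Xi$ is the sum of a fibre and the graph of an isomorphism of curves $\psi\colon F_1\to F_2$. It is symmetric with odd set $W$ exactly when the fibre is $\{a_0\}\times F_2$ and $\psi(a_i)=b_i$ for all $i$. These $\psi$ are the lifts of a projective transformation matching the two quadruples. There are two of them if the cross-ratios agree, and none otherwise.

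It remains to find the action on the curves. We have $H=2C_i+\sum_lN_{il}+2C'_j+\sum_kN_{kj}$ for all $i,j$. Twice a trope is $H$ minus the six odd points of its theta divisor, so the tropes specialize to the classes $T_{ij}=C_i+C_j'+N_{ij}$. We have $(T_{ij},N_{kl})=1$ if exactly one of $i=k$, $j=l$ holds, and $0$ otherwise. Pairing vertices at distance five, we find that the ten sums spanning $M_\Q$ are
\[N_{00}+T_{00},\qquad N_{i0}+T_{0i},\qquad N_{ij}+T_{jk}\qquad(\{i,j,k\}=\{1,2,3\}).\]
The reflections in $C_0,N_{00},C'_1,C'_2,C'_3$, applied in this order, send them to
\[C_0+C_0',\qquad N_{i0}+N_{0i},\qquad C_j+C_j'+N_{ij}+N_{jk}.\]
Follow these by the reflections in $N_{12},N_{23},N_{31}$, and call the composite $g$. The first four classes do not change. The last six become $C_j+C'_j$ for even $(i,j,k)$, and $C_j+C_j'+N_{ij}+N_{ji}+N_{jk}+N_{kj}$ for odd $(i,j,k)$. Hence $g(M)_\Q$ is spanned by the ten divisors $C_i+C'_i$ and $N_{ij}+N_{ji}$, where now $0\le i,j\le3$ and $i\ne j$.

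The divisor $g(h_0)$ is supported on their twenty components and has degree $0$ or $1$ on each. The divisor $h_1=4\sum(C_i+C'_i)+3\sum_{i\ne j}N_{ij}$ has positive degree on each. So $m\,g(h_0)+h_1$ is nef for $m\ge0$, and it is orthogonal only to curves disjoint from the twenty. For large $m$ its image under $g^{-1}$ is ample on $Y$, hence general. By Proposition \ref{fix}, $\sigma_W$ preserves each of the ten rigid divisors and has no fixed point on them. It therefore exchanges the two components of each.
\end{proof}

\begin{rem}
Symmetry of $\varepsilon$ does not follow from $\varepsilon^2=\varepsilon+1$, and it has to be read into the definition of a Comessatti Jacobian. For example, let $F=\C/\Z[\sqrt{-2}]$, and polarize $F^2$ by the hermitian matrix with diagonal entries $2$ and off-diagonal entries $1\pm\sqrt{-2}$. Every class has even degree. So this is a Jacobian on which all $\sigma_W$ are free, although $\Z[(1+\sqrt5)/2]\subset M_2(\Z)\subset\operatorname{End}(F^2)$.
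\end{rem}

\section{Degeneration loci}\label{loci}

In this section we work over $\C$. Let $(B,\theta)$ be the geometric generic point of the moduli space of abelian surfaces of type $(1,d)$. The Humbert surface $\mca H_\Delta$, for $\Delta>0$, consists of the $(A,\theta)$ which have a class $D$ with $\Delta(D)=\Delta$ and $\Z\theta+\Z D$ primitive in $NS(A)$. We call an Enriques involution of $Km(B)$ \emph{pure of discriminant $\Delta$} if every complex specialization at which it degenerates lies in $\mca H_\Delta$.

\begin{thm}\label{nine}
A pure involution of discriminant $\Delta$ exists if and only if $(d,\Delta)$ is one of
\[(1,1),\ (1,4),\ (2,4),\qquad (1,5),\ (2,8),\ (2,12),\ (3,13),\ (3,21),\ (7,37).\]
In the last six cases it degenerates exactly when $A$ has a class $D$ with $\Delta(D)=\Delta$ and $D\equiv\delta\bmod2$, where $\delta$ is as in (\ref{cond}).
\end{thm}

We use the standard model $E_8=D_8\cup(D_8+(\frac12,\dots,\frac12))$ in $\mathbb{R}^8$, with orthonormal basis $e_1,\dots,e_8$, and the following facts \cite[Chapter 4]{CS}. The covering radius is $1$. A nonzero class modulo $2$ contains either a root or a vector of norm $4$. The Weyl group is transitive on vectors of norm $4$, and on bases of root systems of each of the types $2A_1$ and $A_2+A_1$.

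\head{Existence.}
Take for $v$ the fundamental weights with $v^\perp=E_7$, $D_7$, $E_6\oplus A_1$ and $A_6\oplus A_1$. They give $d=1,2,3,7$. In each case we list classes $\bar\omega$ in which all vectors of norm less than $4$ have the same norm.
\begin{itemize}
\item In $E_7^*$ the nonzero norms below $4$ are $3/2$, $2$ and $7/2$. By (\ref{par}), two different ones cannot occur in one class. By (\ref{disc}) we obtain $\Delta=5,4,1$.
\item In $D_7^*$ take $(1^j,0^{7-j})$ with $j=1,2,3$. Its class consists of the integer vectors with the same or the complementary parities. We obtain $\Delta=12,8,4$.
\item In $E_6^*\oplus A_1^*$ take $(0,y)$ or $(x,y)$, with $x,y$ minimal, of norms $4/3$ and $1/2$. Any change of a component within its class, other than a sign, gives that component norm at least $4$, by (\ref{par}). We obtain $\Delta=21,13$.
\item In $A_6^*\oplus A_1^*$ take $(x,y)$ with $x,y$ minimal. The two smallest nonzero norms in $A_6^*$ are $6/7$ and $10/7$, and a sum of two minimal vectors is never minimal. So (\ref{par}) gives $|x'|^2\ge26/7$ for $x'\equiv x$, $x'\ne\pm x$. As $26/7+1/2>4$, we obtain $\Delta=37$.
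\end{itemize}
Choose any $\delta\ne0,\theta$ satisfying (\ref{cond}), and apply Theorem \ref{main}. Let $(D,w)$ solve (\ref{sol}). Then $D$ is not divisible by $2$ modulo $\theta$, and $\Delta(D)$ has the listed value. This value has no odd square factor greater than $1$, so $\Z\theta+\Z D$ is primitive. Thus the involution is pure.

\head{Reduction to a problem on $E_8$.}
Conversely, let $\sigma$ be pure of discriminant $\Delta$.

\begin{lem}\label{real}
If $\delta\ne0,\theta$, then every $w\equiv\omega$ with $|\bar w|^2<4$ satisfies $2d(4-|\bar w|^2)=\Delta$.
\end{lem}
\begin{proof}
Over the Siegel space, identify the integral cohomology with $U^3$, with standard bases $p_i,q_i$ and $\theta=p_1+dq_1$. A level structure on $B$ makes $\delta$ a class in $U^3/2$. We may assume that $\delta$ has a nonzero component in the last two planes. Otherwise $(\delta,\theta)$ is odd, and we change the basis by the reflection in $p_1-dq_1+p_2+(d-1)q_2$, which fixes $\theta$.

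We now lift $\delta$ to a vector $D\in U^3$. Take one of the last four coordinates equal to $1$. Adjust the coefficient of $q_1$ so that $(D,\theta)=\br{w,v}$. Then adjust the coordinate dual to the entry $1$ so that $(D^2)=|w|^2-4$. Both adjustments are by even integers, by (\ref{cond}). The lattice $\Z\theta+\Z D$ is primitive, and it is hyperbolic by (\ref{disc}). So it is $NS(A)$ for a very general period orthogonal to it. The involution degenerates at $A$, and the only Humbert surface containing $A$ is $\mca H_{\Delta(D)}$.
\end{proof}

Suppose first that $\omega$ or $\omega+v$ contains a vector of norm $4$. This includes the case $\delta\in\{0,\theta\}$, by (\ref{cond}). We may assume $\omega=2e_1$, and $\delta=0$ in that special case. All the vectors $2e_i$ lie in $\omega$.

We claim that the nonzero coordinates $v_i$ of $v$ have the same absolute value. If $\delta\ne0,\theta$, the lemma gives $\Delta=4v_i^2$ for each of them. If $\delta=0$, the $v_i$ are integers by (\ref{cond}), and they are all nonzero because $\mca R_B=\emptyset$. In that case $(2(v_iq_1+p_2),2e_i)$ solves (\ref{sol}), and the argument of the lemma gives $\Delta=v_i^2$.

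Since $v$ is primitive, it is therefore $(\frac12^8)$, or $(1^j,0^{8-j})$ with $j$ even, or $(2^j,0^{8-j})$ with $j$ odd, up to signs and order. Vectors of the last shape, and those of shape $(1^8)$, are congruent to $0$ or $\omega$ and are excluded. In particular $\delta\ne0$. For the shape $(1^6,0^2)$, one of the vectors $w=v+e_7\pm e_8$ lies in $\omega$. It has $|\bar w|^2=2$, while $2e_1$ gives $10/3$, contrary to the lemma. The remaining shapes give $(d,\Delta)=(1,1),(1,4),(2,4)$.

From now on neither $\omega$ nor $\omega+v$ contains a vector of norm $4$. Let $r\in\omega$ be a root with $\br{r,v}\ge0$, and put
\[\Omega=\tfrac12r+E_8,\qquad n=v/|v|,\qquad x(\lambda)=\br{\lambda,n},\qquad s=x(r/2).\]
Each $\lambda\in\Omega$ has $|\lambda|^2=k+\frac12$ for an integer $k\ge0$, which we call its \emph{level}. We say that $\lambda$ is \emph{near} if $|\bar\lambda|<1$. The point $r/2$ is near. By the lemma all near points have $|\bar\lambda|^2=\frac12-s^2$, and $\Delta=4d+8ds^2$. Thus, with $x_k=\sqrt{k+s^2}$, a point of level $k$ satisfies
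\begin{equation}\label{alt}
|x(\lambda)|=x_k\ \text{ if it is near},\qquad x(\lambda)^2\le k-\tfrac12\ \text{ otherwise}.
\end{equation}
Let $0=k_1<k_2<\cdots$ be the levels of the near points. There are infinitely many, since translation by $v$ preserves nearness. Choose near points $\lambda_i$ with $x(\lambda_i)=x_{k_i}$ and $\lambda_1=r/2$. Put $t_i=x_{k_{i+1}}-x_{k_i}$.

\begin{lem}\label{gap}
The vector $\lambda_{i+1}-\lambda_i$ is a root, and $t_i\ge2s$. If $t_i>2s$, then
\begin{equation}\label{G}
4t_i^2\ge1+18s^2.
\end{equation}
If $t_i=2s$ and $k_i+k_{i+1}$ is squarefree, then $d=k_i+k_{i+1}$ and $\Delta=4d+(k_{i+1}-k_i)^2$.
\end{lem}
\begin{proof}
The closed unit balls about the points of $\Omega$ cover the line $\mathbb{R}v$. Those about points which are not near meet it in a discrete set. So the line is covered by the chords cut out by the near points, each of length $2\sqrt{1/2+s^2}$. Hence $t_i^2\le2+4s^2$, and
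\[|\lambda_{i+1}-\lambda_i|^2\le t_i^2+4(\tfrac12-s^2)\le4.\]
If the norm were $4$, then $\bar\lambda_{i+1}=-\bar\lambda_i$, so $\lambda_i+\lambda_{i+1}\in\Z v$. Then $\lambda_{i+1}-\lambda_i$ would be a vector of norm $4$ in $\omega$ or $\omega+v$. So the norm is $2$. It follows that
\[|\bar\lambda_i+\bar\lambda_{i+1}|^2=t_i^2-4s^2,\qquad|2\bar\lambda_i+\bar\lambda_{i+1}|^2=\tfrac12-s^2+2(t_i^2-4s^2).\]
If $t_i>2s$, the point $2\lambda_i+\lambda_{i+1}\in\Omega$ cannot be near, which is (\ref{G}). If $t_i=2s$, then $\lambda_i+\lambda_{i+1}=mv$ for an integer $m>0$, and taking norms gives $m^2d=k_i+k_{i+1}$. When $m=1$ we have $x_{k_i}+x_{k_{i+1}}=\sqrt{2d}$, so $2s=(k_{i+1}-k_i)/\sqrt{2d}$.
\end{proof}

\head{The remaining cases.}
Consider the roots $\alpha=\lambda_2-\lambda_1$ and $\beta=\lambda_3-\lambda_2$. We have $k_2=2+\br{\alpha,r}$ and $k_3-k_2\equiv\br{\beta,r}\bmod2$. The case $\alpha=r$ would give $\bar\lambda_2=3\bar\lambda_1\neq0$, so $k_2\le3$.

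Our test points for (\ref{alt}) are mostly of two kinds. For a root $z$ with $\br{z,r}=\pm1$, the point $z\mp r/2$ has level $1$. For a root $z$ orthogonal to $r$, the point $z+r/2$ has level $2$. In the numerical estimates we use that $x_l-x_k$ decreases with $s$ when $l>k$.

\emph{Case $k_2=3$.} The point $\alpha-r/2$ of level $1$ is not near, so $x_3-2s\le1/\sqrt2$. This forces $s>0.55$ and $t_1<1.268$. Then (\ref{G}) fails, and Lemma \ref{gap} gives $(d,\Delta)=(3,21)$.

\emph{Case $k_2=2$.} If $t_1=2s$ we get $(2,12)$. Otherwise (\ref{G}) gives $s<0.44$, so $t=t_1>1.04$. Also $t<\sqrt2$, since otherwise $v=\alpha$ and $r+v$ has norm $4$. Take $r=e_1-e_2$ and $\alpha=e_1+e_2$. The points $\alpha/2\pm e_i$ with $i\ge3$ have level $1$ and are not near. So the coordinates of $n$ satisfy $|n_i|\le(\sqrt2-t)/2$ for $i\ge3$. Using $s=1/t-t/2$ we find
\[(2-t^2)(1-t^{-2})=1-2s^2-\tfrac12t^2=\sum_{i\ge3}n_i^2\le\tfrac32(\sqrt2-t)^2 .\]
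After division by $\sqrt2-t$, the left side increases and the right side decreases with $t$, and the inequality fails at $t=1.11$. Thus
\[1.04<t_1<1.11,\qquad0.345<s<0.44 .\]
\begin{itemize}
\item If $k_3\le4$, then $t_2\le2-\sqrt2<2s$, which is impossible.
\item If $k_3=5$, then $t_2\le\sqrt5-\sqrt2$ violates (\ref{G}), and we get $(7,37)$.
\item If $k_3\ge7$ is odd, then $\br{\beta,r}=\pm1$ and $t_2>1.2$. We obtain a point of level $1$ with $x\ge t_2-s>0.76$, contrary to (\ref{alt}).
\item If $k_3\ge6$ is even, then $1<t_2<1.04$ or $t_2>1.2$. So $t_2\ne t_1$ and $t_2>2s$, whence $\br{\beta,r}=0$. The point $\beta+r/2$ of level $2$ has $x=t_2+s>\sqrt{3/2}$ and $x\ne x_2$, contrary to (\ref{alt}).
\end{itemize}

\emph{Case $k_2=1$.} Put $\mu=\lambda_2$, so that $|\mu|^2=3/2$ and $\br{\mu,r}=0$. If $t_1=2s$ we get $(1,5)$. Suppose there is a near point $\mu'\ne\mu$ with $x(\mu')=x_1$. Then $2\le|\mu-\mu'|^2\le2-4s^2$. So $s=0$, and $\mu+\mu'\in\Z v$ has norm $4$. This gives $(2,8)$.

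We may now assume that $\pm\mu$ are the only near points of level $1$, and that (\ref{G}) holds for $t_1$. The latter gives $s<0.273$. We have $k_3=3+2\br{\beta,\mu}$.
\begin{itemize}
\item If $k_3=2$, then $t_2\le\sqrt2-1$ violates (\ref{G}), and we get $(3,13)$.
\item If $k_3\ge6$, then $t_2>1.42>|\beta|$, which is impossible.
\item If $k_3=5$, then $\beta\neq\pm r$, so $\br{\beta,r}=0$. The point $\beta+r/2$ has $x=x_5-x_1+s\ge\sqrt5-1>\sqrt{3/2}$. So it is near of level $2$, a contradiction.
\item If $k_3=4$, then $\br{\beta,r}=\pm1$. The point $\beta\mp r/2$ of level $1$ has product $1/2$ with $\mu$, so it is not near. But it has $x\ge x_4-x_1-s>0.708>1/\sqrt2$.
\end{itemize}

Finally let $k_3=3$. Then $0.71<t_2<0.733$, so $\beta\ne\pm r$, and $\beta$ is orthogonal to $r$ and $\mu$. The point $\lambda_1+\lambda_2+\lambda_3$ has level $8$, so $s+x_1+x_3\le x_8$. Hence $s\le\sqrt8-\sqrt3-1<0.1$. Take $r=e_1-e_2$, $\alpha=e_2-e_3$ and $\beta=(\frac12,\dots,\frac12)$. The six points
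\[\tfrac12(e_1+e_2)+e_i\quad(4\le i\le8),\qquad\tfrac12(-e_3+e_4+\dots+e_8)\]
lie in $\Omega$, have level $1$ and differ from $\pm\mu$. They have the form $\mu/3+\beta/2+z_j$, where the $z_j$ are orthogonal to $r,\mu,\beta$, with norms $5/6$ and mutual products $-1/6$. So the $z_j$ are the vertices of a regular simplex of inradius $1/\sqrt{30}$ in the $5$-dimensional orthogonal complement of $r,\mu,\beta$. The projection $n'$ of $n$ to this space satisfies
\[|n'|^2=1-2s^2-\tfrac23x_1^2-\tfrac12t_2^2>0.03 .\]
Hence one of the six points has
\[x\ge x_1/3+t_2/2+|n'|/\sqrt{30}>0.71>1/\sqrt2,\]
contrary to (\ref{alt}). This completes the list in Theorem \ref{nine}.

It remains to prove the last assertion of the theorem. The condition is necessary by (\ref{sol}), (\ref{disc}) and Lemma \ref{real}. In the six cases, the same lemma shows that $\omega$ and $\omega+v$ contain roots $r$ and $r'$ with $\br{r,v}=\br{r',v}=b$, where $b^2=\Delta-4d$. Let $\Delta(D)=\Delta$ and $D\equiv\delta$. Then $(D,\theta)^2\equiv b^2\bmod4d$. As $d\in\{1,2,3,7\}$, this gives $(D,\theta)\equiv\pm b\bmod2d$. So some $D'=\pm D+m\theta$ has $(D',\theta)=b$ and $(D'^2)=-2$. According to the parity of $m$, either $(D',r)$ or $(D',r')$ lies in $\mca R_A$. \qed

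\section{An application to Brauer classes}

Skorobogatov and Valloni \cite[Introduction]{SV} ask whether a complex Kummer surface can have an Enriques quotient whose nonzero Brauer class pulls back to zero. Enriques pairs give examples at once.

\begin{prop}
Let $B$ be a complex abelian surface with $NS(B)=\Z\theta$ and $(\theta^2)=14$. Then $Km(B)$ has such a quotient.
\end{prop}
\begin{proof}
Take $v=(2,2,1,1,1,1,1,1)$ and $(\delta,\omega)=(0,2e_1)$. The conditions (\ref{cond}) hold. The vectors of norm $4$ in $\omega$ are the $\pm2e_i$, and none of them is orthogonal to $v$. So $\mca R_B=\emptyset$, and Step 3 of Theorem \ref{main} gives an Enriques involution.

By a theorem of Beauville \cite{beauville}, in the form stated in \cite[Section 2]{SV}, the pulled back class is the restriction to the transcendental lattice of the character $ae+a'e'+z\mapsto a+a'\bmod 2$ of $Q$. Here the notation is that of Lemma \ref{two}. On $\Lambda$ this character is the product with $c$. It vanishes on $T(B)$ because $\delta=0$.
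\end{proof}

\end{document}
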